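\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumerate,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
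\newcommand{\bF}{\mathbb{F}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title[Hopf-Galois structures]{Hopf-Galois structures on the finite layers\\ of a $p$-adic Lie extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Byott says that a Galois extension with non-abelian simple group has only two Hopf-Galois structures. We prove a $p$-adic counterpart. In a $p$-adic Lie extension with simple Lie algebra, every Hopf-Galois structure on every finite layer agrees with one of the two canonical structures on a subgroup of bounded index. Up to finite base change, this property characterizes simple Lie algebras. Under two further hypotheses the number of structures is eventually constant, and we compute it. For simply connected Chevalley groups over $\bZ/p^k\bZ$ with $p\geq13$, the number is two for every $k$. We also characterize, up to finite base change, the towers whose layers have structures of abelian type. This gives, for every prime $p$ and without computer calculation, finite $p$-groups which are not involutive Yang-Baxter groups.
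\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group and let $\Perm(G)$ be the group of permutations of the set $G$. A subgroup of $\Perm(G)$ is \emph{regular} if it acts simply transitively, as do the groups $\lambda(G)$ and $\rho(G)$ of left and right translations. By \cite{GP}, the Hopf-Galois structures on a Galois extension with group $G$ correspond bijectively to the members of
\[ \EE(G)=\{\mbox{regular subgroups of $\Perm(G)$ normalized by $\lambda(G)$}\}.\]
We put $e(G)=|\EE(G)|$. The isomorphism class of $\NN\in\EE(G)$ is the \emph{type} of the structure, and we call $\lambda(G)$ and $\rho(G)$ the \emph{canonical} structures.

\vspace{1mm}

Our starting point is the rigidity of groups which are close to being simple. We have $e(G)=2$ when $G$ is non-abelian simple by Byott \cite{Byott}, and when $G$ is quasisimple by Tsang \cite{TsangQS}. When $G$ is almost simple with socle $A$ of prime index there can be many more structures, but Tsang \cite[Theorem 1.3 and Section 3]{TsangAS} showed that every non-perfect $\NN\in\EE(G)$ satisfies
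\begin{equation}\label{rigid}
\NN\mbox{ contains or centralizes }\lambda(A).
\end{equation}
This dichotomy underlies the enumeration in \cite{TsangAS}. See also \cite{CC} for symmetric groups and \cite{Damele} for products of two simple groups.

\vspace{1mm}

The known results on $p$-groups point in the opposite direction. For example, we have $e(C_{p^k})=p^{k-1}$ for odd $p$ by \cite{Kohl}. It was even asked in \cite{CJR} whether every finite solvable group $G$ is an \emph{involutive Yang-Baxter group}, which is the same as saying that $\EE(G)$ has an abelian member. Following an idea of Rump \cite{Rump}, Bachiller \cite{Bachiller} found counterexamples of order $p^{10}$ for large $p$. His proof rests on a computer calculation with a nilpotent Lie algebra and on the Lazard correspondence, so it does not reach small primes. We are not aware of any earlier counterexample for $p=2$.

\vspace{1mm}

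We shall show that (\ref{rigid}) holds for the finite layers of a $p$-adic Lie extension with simple Lie algebra, even when all of their Galois groups are $p$-groups.

\begin{notation}
Throughout, $p$ is any prime and $L/K$ is a Galois extension whose group $\GG$ is a compact $p$-adic Lie group of dimension $d\geq1$, with Lie algebra $\fl$ over $\bQ_p$. We fix an open normal uniform subgroup $\UU$ of $\GG$, which exists by \cite[Corollary 8.34]{DDMS}, and put
\[ \UU_k=\UU^{p^k},\qquad L_k=L^{\UU_k},\qquad G_k=\GG/\UU_k=\mathrm{Gal}(L_k/K)\qquad(k\geq0).\]
We write $\Lambda=\log\UU$, a $\GG$-invariant lattice in $\fl$. Simple Lie algebras are non-abelian, and homomorphisms and cocycles on $\GG$ are continuous.
\end{notation}

Let us call $L/K$ \emph{rigid} if there exists $b$ such that for all $k\geq b$, every $\NN\in\EE(G_k)$ satisfies (\ref{rigid}) with $A=\mathrm{Gal}(L_k/L_b)$. In this case, every type contains a copy of $\mathrm{Gal}(L_k/L_b)$, whose index does not depend on $k$. In Section~\ref{simple sec}, we shall prove:

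\begin{thm}\label{thm1}
If $\fl$ is simple, then $L/K$ is rigid. If $\fl$ is not simple, then $L/L_a$ is not rigid for any sufficiently large $a$.
\end{thm}

\begin{thm}\label{thm2}
Assume that $\fl$ is simple, that the adjoint action of $\GG$ on $\fl$ is faithful, and that every homomorphism $\GG\longrightarrow\Aut(\fl)$ with finite image is trivial. Then, for all sufficiently large $k$, we have
\[ e(G_k)=2\cdot|\Hom(\GG,Z^1(\GG,\fl/\Lambda))|,\]
where $Z^1$ denotes the group of $1$-cocycles for the adjoint action.
\end{thm}

For Chevalley groups we can treat every layer. In Section~\ref{Chev sec}, we shall prove the following, of which the case $k=1$ is contained in \cite{TsangQS}.

\begin{thm}\label{thm3}
Let $\bG$ be a simply connected Chevalley group with irreducible root system. Assume that $p\geq5$, and that $p\geq13$ if $\bG=\SL_2$. Then
\[ e(\bG(\bZ/p^k\bZ))=2\mbox{ for all }k\geq1.\]
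\end{thm}

Recall that a \emph{left-symmetric structure} on $\fl$ is a bilinear product $*$ such that
\[ x*y-y*x=[x,y]\mbox{ and }x*(y*z)-y*(x*z)=[x,y]*z.\]
In Section~\ref{abelian sec}, with no hypothesis on $\fl$, we shall prove:

\begin{thm}\label{thm4}
If $L_k/K$ has a Hopf-Galois structure of abelian type for infinitely many $k$, then $\fl$ has a left-symmetric structure. Conversely, if $\fl$ has a left-symmetric structure and $a$ is sufficiently large, then $L_k/L_a$ has a Hopf-Galois structure of abelian type for all $k\geq a$.
\end{thm}

In Section~\ref{app sec}, we shall deduce:

\begin{cor}\label{cor}
Let $S_k$ be the kernel of $\SL_2(\bZ/p^k\bZ)\longrightarrow\SL_2(\bF_p)$, which has order $p^{3(k-1)}$.
\begin{enumerate}[(a)]
\item For every prime $p$, the least derived length of a member of $\EE(S_k)$ tends to infinity with $k$. In particular, for all sufficiently large $k$, the group $S_k$ is not an involutive Yang-Baxter group.
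\item For every prime $p\geq5$, we have $e(S_k)=2p^{27}$ for all sufficiently large $k$.
\end{enumerate}
\end{cor}

Let us describe the method and its antecedents. The Lie analogue of a Hopf-Galois structure is a post-Lie algebra structure \cite{BDV}, and the rigidity of these on simple Lie algebras is known \cite{BDV,BDM}. The Lazard correspondences of \cite{Smok,Trap} relate the two notions when $p$ is large compared with the nilpotency class. They do not apply here, because $p$ is fixed and the class is unbounded. Moreover, a structure on one layer need not induce a structure on any other layer. We show instead that every type contains a characteristic subgroup of bounded index which resembles a quotient of a uniform group of dimension exactly $d$ (Proposition~\ref{key prop}). This lets us take limits of arbitrary sequences of structures. A commutator estimate (Lemma~\ref{boot lem}) then turns information about the limit into exact information about the layers.

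\vspace{1mm}

The limit is taken by compactness, so we do not obtain a value for $b$ or for the thresholds on $k$. Only Theorem~\ref{thm3} uses the classification of finite simple groups.

\section{Preliminaries}

\subsection{Regular subgroups and group laws}

Let $G$ be a finite group, whose law we denote by $\circ$. A regular subgroup $\NN$ of $\Perm(G)$ is the group of left translations of a unique law $\cdot$ on the set $G$ with the same identity. Put $N=(G,\cdot)$. The normalizer of $\NN$ is the holomorph $\Hol(N)$, so $\NN\in\EE(G)$ if and only if there are maps $\ff,\fh:G\longrightarrow\Aut(N)$ with
\begin{equation}\label{fh}
a\circ x=a\cdot\ff(a)(x)=\fh(a)(x)\cdot a\mbox{ for all }a,x\in G.
\end{equation}
We then call $N$ a \emph{structure on $G$}; in the language of \cite{GV}, the triple $(G,\cdot,\circ)$ is a skew brace. As in \cite[Section 2]{TsangAS}, the maps $\ff$ and $\fh$ are homomorphisms with $\fh(a)=\conj(a)\ff(a)$, and the identity $G\longrightarrow N$ is a crossed homomorphism with respect to $\ff$. Conversely, a bijective crossed homomorphism from $G$ to a group yields a structure on $G$ by transport.

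\vspace{1mm}

By (\ref{fh}), the permutation $\lambda(a)$ lies in $\NN$ exactly when $\ff(a)=1$, and centralizes $\NN$ exactly when $\fh(a)=1$. Replacing $\cdot$ by the \emph{opposite} law gives another structure, in which $\ff$ and $\fh$ are interchanged. The next lemma is also immediate from (\ref{fh}).

\begin{lem}\label{inv lem}
Let $M$ be an $\ff(G)$-invariant subgroup of $N$. Then $M$ is a subgroup of $G$, and $a\circ M=a\cdot M$ for all $a\in G$. If $M'$ is an $\ff(G)$-invariant normal subgroup of $(M,\cdot)$, then:
\begin{enumerate}[(a)]
\item The group $(M,\circ)$ acts transitively on $M/M'$ by left translation, through a homomorphism to $\Hol(M/M')$.
\item The map $a\mapsto a\cdot M'$ is a homomorphism on any subgroup $H$ of $(M,\circ)$ such that $\ff(H)$ acts trivially on $M/M'$.
\end{enumerate}
\end{lem}

The following construction is familiar from the study of bi-skew braces \cite{Caranti}.

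\begin{lem}\label{biskew lem}
Let $\ff:G\longrightarrow\Perm(G)$ be a homomorphism with abelian image such that $\ff(\varphi(x))=\ff(x)$ for all $\varphi\in\ff(G)$ and $x\in G$. Then $\ff$ arises from a structure on $G$, necessarily unique, if and only if $\ff(G)\subset\Aut(G)$.
\end{lem}
\begin{proof}
By (\ref{fh}), the law has to be $a\cdot x=a\circ\ff(a)^{-1}(x)$. For $\varphi\in\ff(G)$, the hypotheses give
\[ \varphi(a)\cdot\varphi(x)=\varphi(a)\circ\varphi(\ff(a)^{-1}(x)),\]
so $\varphi$ preserves $\cdot$ if and only if it preserves $\circ$. It remains to see that $\cdot$ is a group law when $\ff(G)\subset\Aut(G)$. Since $\ff(a\cdot a')=\ff(a)\ff(a')$, both $(a\cdot a')\cdot x$ and $a\cdot(a'\cdot x)$ equal $a\circ\ff(a)^{-1}(a')\circ\ff(a)^{-1}\ff(a')^{-1}(x)$. Also $1$ is an identity, and the left multiplications are bijective.
\end{proof}

We shall repeatedly use the elementary fact that
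\begin{equation}\label{stab}
\begin{array}{c}\mbox{the automorphisms of a group which are trivial on a given}\\
\mbox{normal subgroup and on its quotient form an abelian group.}\end{array}
\end{equation}

\subsection{Some facts about powerful groups}

For a finite powerful $p$-group $P$, write $P_i=P^{p^i}$. We need the following from \cite[Chapter 2]{DDMS}.
\begin{enumerate}[(P1)]
\item The group $P_i$ is powerful and consists of the $p^i$th powers in $P$. The quotient $P_i/P_{i+1}$ is elementary abelian and central in $P/P_{i+1}$, and $x\mapsto x^p$ induces an epimorphism $P_i/P_{i+1}\longrightarrow P_{i+1}/P_{i+2}$. No subgroup of $P$ needs more generators than $P$.
\item A finite $p$-group whose subgroups are all $r$-generated has a powerful subgroup of index at most some $C(p,r)$. So if it has exponent $q$, then its order is at most $C(p,r)q^r$.
\item A finite $p$-group whose characteristic subgroups are all $r$-generated has a powerful characteristic subgroup of index bounded in terms of $p$ and $r$.
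\end{enumerate}
For (P3), let $V$ be the intersection of the kernels of all homomorphisms to $\GL_r(\bF_p)$. The subgroup $V$, or $V^2$ when $p=2$, is characteristic of bounded index, and it is powerful by \cite[Proposition 2.12]{DDMS}. Note that by (P1), for $x,y\in P$ we have
\begin{equation}\label{power}
x\equiv y\hspace{-2mm}\pmod{P_n}\implies x^p\equiv y^p\hspace{-2mm}\pmod{P_{n+1}}.
\end{equation}

\begin{lem}\label{level lem}
Let $P$ be a powerful characteristic $p$-subgroup of a finite group $N$, and let $A_j$ be the group of automorphisms of $N$ which are trivial on $N/P_j$.
\begin{enumerate}[(a)]
\item An automorphism of $P$ which is trivial on $P/P_j$ is trivial on $P_i/P_{i+j}$ for all $i$.
\item We have $[A_j,A_j]\subset A_{2j}$.
\item Let $j\geq2$ and $\varphi\in A_j$. Then $\varphi^p\in A_{j+1}$. If moreover $\varphi\notin A_{j+1}$ and $[P_j:P_{j+1}]=[P_{j+1}:P_{j+2}]$, then $\varphi^p\notin A_{j+2}$.
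\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from (P1) and (\ref{power}), and then (b) follows from (\ref{stab}) applied to $N/P_{2j}$. For (c), let $x\in N$ and write $\varphi(x)=xy$ with $y\in P_j$. By (a), we have $\varphi(y)\equiv y$ modulo $P_{j+2}$, whence $\varphi^p(x)\equiv xy^p$ modulo $P_{j+2}$. This gives the first claim. It also gives the second, because the epimorphism $P_j/P_{j+1}\longrightarrow P_{j+1}/P_{j+2}$ is then injective.
\end{proof}

\subsection{The Lie algebra analogue}

\begin{definition}
A \emph{Lie structure} on $\fl$ is a triple $(\fn,f,g)$, where $\fn$ is a Lie algebra, $f:\fl\longrightarrow\Der(\fn)$ is a homomorphism, and $g:\fl\longrightarrow\fn$ is a linear bijection whose graph is a subalgebra of $\fn\rtimes_f\fl$, that is,
\[ g([x,y])=[g(x),g(y)]+f(x)g(y)-f(y)g(x).\]
The action of the graph on $\fn$ is the homomorphism $h=f+\ad\circ g$.
\end{definition}

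These are the post-Lie algebra structures of \cite{BDV}. The next lemma is essentially known \cite{BDV,BDM}, and we include a proof which works over $\bQ_p$. The trace argument is the classical one for left-symmetric structures; compare \cite{Helm}.

\begin{lem}\label{Lie lem}
Every Lie structure on $\fl$ satisfies $f=0$ or $h=0$ if and only if $\fl$ is simple.
\end{lem}
\begin{proof}
Let $\fl$ be simple, and suppose first that $\fn$ is solvable. Then $\fl$ and the graph of $g$ are Levi subalgebras of $\fn\rtimes\fl$. By Malcev's theorem, the graph is $e^{\ad z}(\fl)$ for some $z\in\fn$ with $\ad\,z$ nilpotent, and so
\[ g(x)=e^{\ad z}(x)-x=-\sum_{n\geq0}\frac{(\ad\,z)^n}{(n+1)!}\,(f(x)z).\]
Hence, the map $\theta:x\mapsto f(x)z$ from $\fl$ to $\fn$ is injective, and thus bijective. Choose $x_0$ with $\theta(x_0)=z$. Then $\theta([x_0,y])=(f(x_0)-1)\theta(y)$ for all $y\in\fl$, so $\ad\,x_0$ and $f(x_0)-1$ have the same trace. Since $\fl$ is perfect, this reads $0=-d$, which is absurd.

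\vspace{1mm}

Therefore $\mathfrak{s}=\fn/\mathrm{rad}(\fn)$ is non-zero. The maps $f$ and $h$ induce homomorphisms $\fl\longrightarrow\Der(\mathfrak{s})=\mathfrak{s}$ whose difference is surjective. One of them is non-zero and so injective, which forces $\fn=\mathfrak{s}$ by dimension. If both were non-zero, then $f^{-1}h$ would be an automorphism of $\fl$ without the eigenvalue $1$. This is impossible for a non-zero semisimple Lie algebra in characteristic zero \cite{BM,Jacobson}.

\vspace{1mm}

Now let $\fl$ be non-simple. If $\fl=\fa\times\bQ_p$ has a one-dimensional direct factor, take $\fn=\fl$, $g=\mathrm{id}$, and $f(u,x)(v,y)=(0,xy)$. Then $f$ and $h$ are non-zero. Otherwise, we may write $\fl=\fa\rtimes\fb$ with $\fa,\fb\neq0$, where $\fa$ is an ideal of codimension one if $\fl$ is not perfect, and is the radical or a simple ideal if $\fl$ is perfect. Take $\fn=\fa\times\fb$, and for $u\in\fa$ and $v\in\fb$ put
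\[ g(u+v)=(u,-v),\qquad f(u+v)=(\ad\,v|_\fa,\ \ad\,v|_\fb).\]
This is a Lie structure with $h(u+v)=(\ad(u+v)|_\fa,0)$. Neither $\fa$ nor $\fb$ is central, since $\fl$ has no one-dimensional direct factor, so again $f$ and $h$ are non-zero.
\end{proof}

\section{Passage to the limit}

In this section, ``bounded'' means bounded in terms of $\GG$ and $\UU$ alone. Given a structure on $G_k$, we also regard $\ff$ and $\fh$ as homomorphisms on $\GG$.

\subsection{The shape of a type}

The following is our main tool. Its proof compares powers in the two group laws, an idea used for groups of rank less than $p-1$ in \cite{FCC,Bachiller}.

\begin{prop}\label{key prop}
There is an integer $c$ such that for every $k$, every structure $N$ on $G_k$ has a powerful characteristic $p$-subgroup $P$ with
\[ [N:P]\leq c,\qquad P_k=1,\qquad [P_i:P_{i+1}]=p^d\mbox{ for }0\leq i<k-c.\]
\end{prop}
\begin{proof}
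Since $|N|=[\GG:\UU]p^{dk}$, a Sylow $p$-subgroup of $N$ has bounded index, and so does its core $O_p(N)$. Let $M\neq1$ be a characteristic subgroup of $O_p(N)$, with Frattini quotient $\bF_p^r$. By Lemma~\ref{inv lem}(a), the $p$-group $(M,\circ)$ acts transitively on $\bF_p^r$ by affine maps. Its image is a $p$-subgroup of $\GL_{r+1}(\bF_p)$, and so has exponent at most $pr$. All subgroups of $G_k$ are generated by $r_0=d+[\GG:\UU]$ elements, so (P2) gives
\[ p^r\leq C(p,r_0)(pr)^{r_0}.\]
Thus $r$ is bounded. By (P3), the group $N$ has a powerful characteristic $p$-subgroup $Q$ whose index and number of generators are bounded.

\vspace{1mm}

Each $Q_j$ is a subgroup of $G_k$ by Lemma~\ref{inv lem}. Consider
\[ H=\{a\in Q\cap(\UU/\UU_k):\ff(a)\mbox{ is trivial on }Q/Q_2\},\]
which is a subgroup of bounded index in $(Q,\circ)$. In the product
\[ [Q:H]=\prod_{j\geq0}\frac{[Q_j:Q_{j+1}]}{[H\cap Q_j:H\cap Q_{j+1}]},\]
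each factor is a non-negative power of $p$. So the $j$th factor equals $1$ for some bounded $j$. Put $P=Q_j$. Then $[N:P]$ is bounded, and $H\cap P$ meets every coset of $P_1$ in $P$.

\vspace{1mm}

By Lemma~\ref{level lem}(a), the group $\ff(H)$ is trivial on every $P_i/P_{i+2}$. In particular, the map $H\cap P\longrightarrow P/P_1$ is an epimorphism by Lemma~\ref{inv lem}(b). Since $H\cap P$ lies in the $d$-generated powerful group $\UU/\UU_k$, we deduce from (P1) that
\begin{equation}\label{indices}
p^d\geq[P:P_1]\geq[P_1:P_2]\geq\cdots.
\end{equation}
Write $a^{\circ n}$ and $a^n$ for powers in $G_k$ and in $N$, respectively. For $a\in H\cap P_i$, we have
\[ a^{\circ p}=a\cdot\ff(a)(a)\cdots\ff(a)^{p-1}(a)\equiv a^p\pmod{P_{i+2}}.\]
By induction and (\ref{power}), it follows that $a^{\circ p^i}\equiv a^{p^i}$ modulo $P_{i+1}$ for all $a\in H\cap P$ and $i\geq0$. But $a^{\circ p^k}=1$ for such $a$, so the epimorphism $P/P_1\longrightarrow P_k/P_{k+1}$ is trivial. Hence $P_k=P_{k+1}$, which means that $P_k=1$.

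\vspace{1mm}

The product of the first $k$ indices in (\ref{indices}) is therefore $|P|$, and $p^{dk}/|P|$ is bounded. So only a bounded number of them are less than $p^d$, and these are the last ones.
\end{proof}

From now on, we fix such a $P$ for each structure, using the same one for opposite structures. We define $A_j\subset\Aut(N)$ as in Lemma~\ref{level lem}, so that $A_k=1$.

\subsection{From the layers to the Lie algebra}\label{limit sec}

Consider any sequence of structures on groups $G_k$ with $k\to\infty$. For each of them, let $\HH_i$ be the preimage in $\GG$ of the subgroup $P_i$ of $G_k$. By Lemma~\ref{inv lem}, the group $N/P_i$ has $\GG/\HH_i$ as its underlying set, and its law determines the action of $\GG$ on it via $\ff$ by (\ref{fh}). Now $[\GG:\HH_i]\leq cp^{di}$, and $\GG$ has only finitely many open subgroups of each index because it is topologically finitely generated. By a diagonal argument, we may pass to a subsequence such that for each $i$, both $\HH_i$ and the law on $\GG/\HH_i$ are eventually constant. Using these eventual values, we define the \emph{limit}
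\[ N_\infty=\varprojlim_i\,\GG/\HH_i,\mbox{ with open normal subgroup }P_\infty=\varprojlim_i\,\HH_0/\HH_i.\]
It carries a continuous action $\ff_\infty$ of $\GG$, and the natural map $\fg_\infty:\GG\longrightarrow N_\infty$ is a continuous crossed homomorphism, which is surjective by compactness. By construction, for any subgroup $\HH$ of $\GG$ and any $j$, we have
\begin{equation}\label{approx}
\ff_\infty(\HH)=1\implies\ff(\HH)\subset A_j\mbox{ for almost all terms of the subsequence}.
\end{equation}

\begin{prop}\label{limit prop}
The group $P_\infty$ is uniform of dimension $d$. Let $\fn$ be its Lie algebra, and let $f$ and $g$ be the differentials of $\ff_\infty$ and $\fg_\infty$. Then $(\fn,f,g)$ is a Lie structure on $\fl$.
\end{prop}
\begin{proof}
As an inverse limit of $d$-generated powerful groups, the group $P_\infty$ is finitely generated and powerful. By (P1) and compactness, its subgroup of $p^i$th powers is the kernel of the projection to $\HH_0/\HH_i$. This has index $p^{di}$ by Proposition~\ref{key prop}, so $P_\infty$ is uniform of dimension $d$.

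\vspace{1mm}

By \cite[Chapter 9]{DDMS}, the extension $N_\infty\rtimes\GG$ is a $p$-adic Lie group, and the continuous homomorphism $a\mapsto(\fg_\infty(a),a)$ from $\GG$ into it is analytic. So $f$ and $g$ are defined, and the graph of $g$ is a subalgebra of $\fn\rtimes_f\fl$. The map $\fg_\infty$ is an orbit map for the analytic action $x\mapsto\fg_\infty(a)\cdot\ff_\infty(a)(x)$ of $\GG$ on $N_\infty$, so it has constant rank. If this rank were less than $d$, then the image would have measure zero. Since $\fg_\infty$ is surjective, we conclude that $g$ is bijective.
\end{proof}

The opposite structures have the opposite group as their limit, with the action $a\mapsto\conj(\fg_\infty(a))\ff_\infty(a)$, whose differential is $h$.

\subsection{From the Lie algebra to the layers}

\begin{prop}\label{int prop}
Let $(\fn,f,g)$ be a Lie structure on $\fl$, and let $a$ be sufficiently large. Then there are structures on $\UU_a/\UU_k$, one for each $k\geq a$, such that:
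\begin{enumerate}[(a)]
\item If $\fn$ is abelian, then they are all abelian.
\item If $f,h\neq0$, then for each $b\geq a$, both $\ff(\UU_b)$ and $\fh(\UU_b)$ are non-trivial when $k$ is sufficiently large.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Delta=g(\Lambda)\oplus\Lambda$, a lattice in $\fn\rtimes\fl$, and take $a$ so large that $[p^a\Delta,\Delta]\subset p^2\Delta$. The Baker-Campbell-Hausdorff formula makes $p^a\Delta$ a uniform group, in which $p^k\Delta$ is a normal subgroup whose cosets are its additive cosets \cite[Theorem 9.8 and Corollary 4.15]{DDMS}. In $p^a\Delta/p^k\Delta$, the image $N$ of $p^ag(\Lambda)$ is normal, with quotient $\UU_a/\UU_k$. It has two complements, namely the images of $p^a\Lambda$ and of the graph of $g$ over $p^a\Lambda$, and these intersect trivially. So the second complement is the graph of an injective, hence bijective, crossed homomorphism from the first to $N$. This gives a structure, and (a) is clear. The maps $\ff$ and $\fh$ are the conjugation actions of the two complements. For $x\in p^a\Lambda$, they send $\exp(x)$ to the maps induced by $e^{f(x)}$ and $e^{h(x)}$ on $p^ag(\Lambda)/p^kg(\Lambda)$, and (b) follows.
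\end{proof}

\section{The case when $N$ is abelian}\label{abelian sec}

\begin{proof}[Proof of Theorem~$\ref{thm4}$]
A Lie structure with $\fn$ abelian gives the left-symmetric structure $x*y=g^{-1}(f(x)g(y))$. Conversely, a left-symmetric structure gives a Lie structure in which $\fn$ is the vector space $\fl$ with zero bracket, $g=\mathrm{id}$, and $f(x)y=x*y$. A limit of abelian structures is abelian, so the two claims follow from Propositions~\ref{limit prop} and~\ref{int prop}(a), respectively.
\end{proof}

\section{The case when the Lie algebra is simple}\label{simple sec}

The second claim of Theorem~\ref{thm1} follows at once from Lemma~\ref{Lie lem} and Proposition~\ref{int prop}(b). In the rest of this section, assume that $\fl$ is simple. Since $\fl$ is perfect, every open subgroup $\HH$ of $\GG$ has finite abelianization, and we write $p^{t(\HH)}$ for the $p$-part of its order.

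\subsection{Rigidity}

The next lemma says that if $\ff$ is trivial to a certain fixed precision, then it is trivial to almost full precision.

\begin{lem}\label{boot lem}
Let $\HH$ be an open subgroup of $\GG$, put $t=t(\HH)$, and let $N$ be a structure on $G_k$ with $k\geq c+t$. If $\ff(\HH)\subset A_{t+2}$, then $\ff(\HH)\subset A_{k-c-t}$.
\end{lem}
\begin{proof}
Suppose not. Then there exists $j$ with $t+2\leq j<k-c-t$ such that $\ff(\HH)$ lies in $A_j$ and contains some $\varphi\notin A_{j+1}$. We have $[P_i:P_{i+1}]=p^d$ for all $i\leq j+t$, so $t$ applications of Lemma~\ref{level lem}(c) yield $\varphi^{p^t}\notin A_{j+t+1}$. On the other hand, since $A_k=1$, the same lemma shows that $\ff(\HH)$ is a $p$-group. Its abelianization thus has order dividing $p^t$, and so
\[ \varphi^{p^t}\in[A_j,A_j]\subset A_{2j}\subset A_{j+t+1}\]
by Lemma~\ref{level lem}(b). This is a contradiction.
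\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm1}$]
Suppose that $L/K$ is not rigid. Then for each $n$ there is a structure on some $G_k$ with $k\geq n$ such that both $\ff(\UU_n)$ and $\fh(\UU_n)$ are non-trivial. Pass to a subsequence which has a limit. By Proposition~\ref{limit prop} and Lemma~\ref{Lie lem}, after replacing all the structures by their opposites if necessary, we have $f=0$.

\vspace{1mm}

Some open subgroup $\HH$ of $\GG$ then acts trivially on $\fn$, hence on the uniform group $P_\infty$, and also on the finite group $N_\infty/P_\infty$. By (\ref{stab}), the group $\ff_\infty(\HH)$ is abelian, and so it is finite. Thus $\ff_\infty(\UU_a)=1$ for some $a$. Put $t=t(\UU_a)$. By (\ref{approx}) and Lemma~\ref{boot lem}, almost all terms of the subsequence satisfy $\ff(\UU_a)\subset A_{k-c-t}$ and $k-c-t\geq2$. The elements of $\UU_{a+c+t}$ are $p^{c+t}$th powers in $\UU_a$, so Lemma~\ref{level lem}(c) gives
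\[ \ff(\UU_{a+c+t})\subset A_k=1.\]
This is a contradiction once $n\geq a+c+t$.
\end{proof}

\subsection{The number of structures}

Assume now the hypotheses of Theorem~\ref{thm2}. Fix $b$ as in the definition of rigidity, so large that $\UU_b$ has trivial image in the abelianization of $\GG$. Call a structure on $G_k$, where $k\geq b$, \emph{small} if $\ff(\UU_b)=1$. For a small structure we have
\begin{equation}\label{same}
u\circ x=u\cdot x\mbox{ for all }u\in\UU_b/\UU_k\mbox{ and }x\in G_k.
\end{equation}
If its opposite is small too, then $\UU_b/\UU_k$ is abelian, which is false for large $k$. So by Theorem~\ref{thm1}, for large $k$ we have
\begin{equation}\label{twice}
e(G_k)=2\cdot\#\{\mbox{small structures on }G_k\}.
\end{equation}

By (\ref{same}), the group $\UU_b/\UU_k$ is a subgroup of $N$, with the same law and with index $[\GG:\UU_b]$. Fix $m$ with $p^m\geq[\GG:\UU_b]$. A subgroup of index at most $p^m$ in a finite $p$-group contains all $p^m$th powers, so $P_m\subset\UU_b/\UU_k$. Taking powers, we see that every small structure satisfies
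\begin{equation}\label{compare}
P_{m+i}\subset\UU_i/\UU_k\mbox{ for }0\leq i\leq k.
\end{equation}

\begin{lem}\label{small lem}
In any limit of small structures, the action $\ff_\infty$ is trivial.
\end{lem}
\begin{proof}
By (\ref{compare}), the subgroups $\HH_i$ intersect trivially, so $\fg_\infty$ is a homeomorphism. We use it to regard $N_\infty$ as the set $\GG$ with a second law. Both (\ref{fh}) and (\ref{same}) pass to the limit. In particular $\UU_b$ is an open subgroup of both groups with the same law, which identifies $\fn$ with $\fl$. The action of $\GG$ on $\fl$ induced by $\ff_\infty$ factors through $\GG/\UU_b$, so it is trivial by hypothesis.

\vspace{1mm}

Let $a\in\GG$, let $u\in\UU_b$ be close to $1$, and define $u'\in\UU_b$ by $u'\circ a=a\circ u$. Then $\ff_\infty(a)(u)=u$, and so
\[ u'\cdot a=u'\circ a=a\circ u=a\cdot u.\]
Hence, the adjoint representations of $\GG$ and $N_\infty$ are one and the same map into $\Aut(\fl)$. This map is injective and is a homomorphism for both laws. The two laws therefore coincide, as claimed.
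\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm2}$]
Put $t=t(\GG)$ and $s=c+t+m$. Let $k$ be large, put $\Omega=\UU_{k-s}/\UU_k$, and let $B$ be the group of automorphisms $\varphi$ of $G_k$ such that $\varphi(x)\in x\circ\Omega$ for all $x$.

\vspace{1mm}

First we compute $B$. Let $W$ be the $p^s$-torsion subgroup of $\fl/\Lambda$. The logarithm gives isomorphisms $\Omega\simeq p^{k-s}\Lambda/p^k\Lambda\simeq W$ of $\GG$-modules. Since $\UU_s$ acts trivially on $W$, any $z\in Z^1(\GG,W)$ restricts to a homomorphism on $\UU_s$ and so vanishes on $\UU_{2s}$. For $k\geq3s$, it thus defines a cocycle $G_k\longrightarrow\Omega$ which vanishes on $\Omega$. It follows that sending $z$ to the map $x\mapsto z(x)\circ x$ is an isomorphism $Z^1(\GG,W)\simeq B$. Now $Z^1(\GG,W)$ is the $p^s$-torsion subgroup of the abelian $p$-group $Z^1(\GG,\fl/\Lambda)$. Since $s\geq t$ and $k\geq b$, we obtain
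\begin{equation}\label{Hom}
\Hom(G_k,B)\simeq\Hom(\GG,Z^1(\GG,\fl/\Lambda)).
\end{equation}

Any $\ff\in\Hom(G_k,B)$ has abelian image, so its kernel contains $\UU_b/\UU_k$ and hence $\Omega$. By Lemma~\ref{biskew lem}, it arises from a unique structure, which is small.

\vspace{1mm}

Conversely, for all large $k$, every small structure on $G_k$ satisfies $\ff(G_k)\subset A_{t+2}$. For otherwise a limit of counterexamples would contradict Lemma~\ref{small lem} and (\ref{approx}). Then $\ff(G_k)\subset A_{k-c-t}$ by Lemma~\ref{boot lem}, so $\ff(G_k)$ is abelian by Lemma~\ref{level lem}(b) once $2(k-c-t)\geq k$. For $\varphi\in\ff(G_k)$ and $x\in G_k$, Lemma~\ref{inv lem} and (\ref{compare}) give
\[ \varphi(x)\in x\cdot P_{k-c-t}=x\circ P_{k-c-t}\subset x\circ\Omega.\]
Since $\Omega\subset\ker(\ff)$, Lemma~\ref{biskew lem} applies and shows that $\ff\in\Hom(G_k,B)$. So the small structures are in bijection with $\Hom(G_k,B)$, and the theorem follows from (\ref{twice}) and (\ref{Hom}).
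\end{proof}

\section{The case when $G$ is a Chevalley group}\label{Chev sec}

In this section, let $\bG$ and $p$ be as in Theorem~\ref{thm3}, and put $d=\dim\bG$. Write
\[ G=\bG(\bZ/p^k\bZ),\quad\overline{G}=\bG(\bF_p),\quad R=\ker(G\longrightarrow\overline{G}),\quad Z=Z(\overline{G}),\quad T=\overline{G}/Z.\]
Then $R$ is a $d$-generated powerful $p$-group, $\overline{G}$ is quasisimple, and $|Z|$ is less than $p$ and divides $|T|$. Since $p\geq5$, no proper subgroup of $G$ maps onto $\overline{G}$ by \cite[Theorem 1.3]{Vasiu}. Hence
\begin{equation}\label{Frattini}
\mbox{no proper subgroup of $G$ maps onto $T$}.
\end{equation}
In particular, the group $G$ is perfect, and all of its proper normal subgroups lie in the kernel of $G\longrightarrow T$.

\vspace{1mm}

Let $N$ be a structure on $G$. Following \cite{Byott,TsangAS}, choose $M$ maximal among the proper $\ff(G)$-invariant normal subgroups of $N$, so that $N/M\simeq S^m$ with $S$ simple.

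\begin{lem}\label{top lem}
We have $N/M\simeq T$, and one of $\ff(G)$ and $\fh(G)$ is trivial on $N/M$.
\end{lem}
\begin{proof}
Suppose that $S$ has prime order $\ell$. By Lemma~\ref{inv lem} and (\ref{Frattini}), the image of $M$ in $T$ is a proper subgroup of $\ell$-power index. By \cite[Theorem 1]{Guralnick}, a non-abelian simple group with such a subgroup is alternating, or one of $\PSL_2(11)$, $\mathrm{M}_{11}$, $\mathrm{M}_{23}$, $\mathrm{PSU}_4(2)$, or is $\PSL_n(q)$ with the index equal to $(q^n-1)/(q-1)$. Our hypotheses leave only $\bG=\SL_n$ and $q=p$. Then $\ell\neq p$, so $R\subset M$ and
\[ 2^m\leq\ell^m=[G:M]\leq|Z|\cdot\frac{p^n-1}{p-1}.\]
The transitive affine action of $G$ on $N/M$ in Lemma~\ref{inv lem}(a) factors through $\SL_n(p)$, and its linear part is non-trivial because $G$ is perfect. By \cite{LS}, this requires $m\geq(p-1)/2$ if $n=2$, and $m\geq p^{n-1}-1$ if $n\geq3$. Both contradict the displayed inequality, in view of our hypotheses on $p$. Thus $S$ is non-abelian.

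\vspace{1mm}

By the maximality of $M$, the group $\ff(G)$ permutes the $m$ factors transitively. If $m>1$, then $T$ is a section of the symmetric group of degree $m$, so its order has $2$-part $|T|_2<2^m$. But $4$ divides $|S|$, and so $4^m\leq|G|_2=|T|_2|Z|_2\leq|T|_2^2$, a contradiction. Hence $m=1$.

\vspace{1mm}

Since $G$ is perfect and $\mathrm{Out}(S)$ is solvable \cite[Theorem 1.46]{Gorenstein}, the maps $\ff$ and $\fh$ induce homomorphisms $\alpha,\beta:G\longrightarrow\mathrm{Inn}(S)=S$, and
\begin{equation}\label{ab}
a\cdot M=\beta(a)\alpha(a)^{-1}\mbox{ for all }a\in G.
\end{equation}
So $S=\beta(G)\alpha(G)$. Suppose that both factors are proper. Then both are non-trivial and map onto $T$, so their orders are divisible by every prime dividing $|S|$. Such factorizations of simple groups are listed in \cite[Theorem 1.1]{BP}, and one of the following holds.
\begin{enumerate}[(a)]
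\item $S$ is $A_6$, $\mathrm{M}_{12}$, or $\mathrm{P}\Omega_8^+(2)$;
\item $S=\mathrm{Sp}_4(q)$ with $q\geq4$ even, and both factors have socle $\PSL_2(q^2)$;
\item $S=\mathrm{P}\Omega_8^+(q)$ with $q\geq3$, and both factors are isomorphic to $\Omega_7(q)$.
\end{enumerate}
Case (a) is impossible, since $|T|$ is divisible by a prime at least $13$ or by the cube of a prime at least $5$. Case (b) is impossible since $T\not\simeq\PSL_2(q^2)$. In case (c) we have $q=p$ and $|Z|=2$, so $|S|=|T|p^3(p^4-1)/2$ does not divide $|G|$, which is absurd.

\vspace{1mm}

Thus, one of $\alpha$ and $\beta$ is surjective, and $S\simeq T$. If both were non-trivial, then both would be surjective with the same kernel, so $\beta=\theta\alpha$ for some $\theta\in\Aut(S)$. By (\ref{ab}), the map $x\mapsto\theta(x)x^{-1}$ on $S$ would be surjective and so injective. But $\theta$ has a non-trivial fixed point by \cite[Theorem 1.48]{Gorenstein}.
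\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm3}$]
Replacing $N$ by its opposite if necessary, we may assume that $\ff(G)$ is trivial on $N/M\simeq T$, and we must show that $\ff$ is trivial. By Lemma~\ref{inv lem}(b), the set $M$ is the kernel of $G\longrightarrow T$, of order $|Z||R|$. Since $|Z|<p$, the group $(M,\cdot)$ has a unique Sylow $p$-subgroup. This is normal in $N$ and $\ff(G)$-invariant, so it is also a Sylow $p$-subgroup of $(M,\circ)$, and it equals $R$. Thus $N/R$ is a structure on the quasisimple group $\overline{G}$. It is canonical by \cite{TsangQS}, and $\fh(G)$ is non-trivial on $N/M$, so $\ff(G)$ is trivial on $N/R$.

\vspace{1mm}

Let $I\subset R$ be minimal among the $\ff(G)$-invariant normal subgroups of $N$ such that $\ff(G)$ is trivial on $N/I$. Then $N/I=G/I$ as groups. Suppose that $I\neq1$, and choose a chief factor $V=I/J$ of $N\rtimes_\ff G$. The normal $p$-subgroup $R\rtimes R$ acts trivially on $V$, so $V$ is an irreducible $\bF_p$-module for the quotient $\overline{G}\times\overline{G}$. Here the first factor acts by conjugation in $N$ and the second via $\ff$. By Lemma~\ref{inv lem}(b), the group $V$ is a quotient of the subgroup $(I,\circ)$ of $R$, so $\dim V\leq d$ by (P1).

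\vspace{1mm}

Every irreducible $\overline{\bF}_p\overline{G}$-module extends to the algebraic group $\bG$ by \cite{Steinberg}. If it is non-trivial of dimension $n$, then $\bG$ maps to $\SL_n$ with finite kernel, so $n^2>d$. An irreducible submodule of $V\otimes\overline{\bF}_p$ is an outer tensor product of dimension at most $d$, so one of its two tensor factors is trivial. Hence, one factor of $\overline{G}\times\overline{G}$ has non-zero fixed points on $V$, and then acts trivially on $V$ by irreducibility. There are two cases.
\begin{enumerate}[$\bullet$]
\item The group $\ff(G)$ is trivial on $V$. By (\ref{stab}), its image in $\Aut(N/J)$ is abelian, and so is trivial because $G$ is perfect. This contradicts the minimality of $I$.
\item The group $\ff(G)$ is non-trivial and irreducible on $V$, and $V$ is central in $N/J$. Then $\ff(G)$ fixes every commutator in $N/J$, so the commutator subgroup $D/J$ of $N/J$ meets $V$ trivially. By Lemma~\ref{inv lem}, the set $D$ is a proper subgroup of $G$. But it maps onto the perfect group $N/I=G/I$, which contradicts (\ref{Frattini}).
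\end{enumerate}
Therefore $I=1$ and $\ff$ is trivial. The two canonical structures are distinct because $G$ is non-abelian, so $e(G)=2$.
\end{proof}

\section{Congruence subgroups and division fields}\label{app sec}

\begin{prop}\label{cong prop}
Let $\bG$ be a simply connected Chevalley group of dimension $d$ with irreducible root system, and let $p>d+1$. For all sufficiently large $k$, we have
\[ e\big(\ker(\bG(\bZ/p^k\bZ)\longrightarrow\bG(\bF_p))\big)=2p^{d^3}.\]
\end{prop}
\begin{proof}
Let $\GG=\UU$ be the kernel of $\bG(\bZ_p)\longrightarrow\bG(\bF_p)$. It is uniform, and $\UU_k$ is the congruence subgroup of level $p^{k+1}$. Its Lie algebra is simple, so its adjoint action is faithful. Since $\GG$ is a pro-$p$ group and $\GL_d(\bQ_p)$ has no element of order $p$ when $p-1>d$, Theorem~\ref{thm2} applies. The Lie algebra of $\bG$ over $\bF_p$ is perfect, so the commutators in $\GG$ generate $\UU_1$ modulo its Frattini subgroup $\UU_2$. The abelianization of $\GG$ is thus $\GG/\UU_1\simeq\bF_p^d$. Also $\GG$ acts trivially on $p^{-1}\Lambda/\Lambda$, so the $p$-torsion of $Z^1(\GG,\fl/\Lambda)$ is $\Hom(\GG,\bF_p^d)\simeq\bF_p^{d^2}$. The formula follows.
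\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
Part (b) is the case $d=3$ of Proposition~\ref{cong prop}. For (a), let $\GG$ and $\UU$ be the congruence subgroups of $\SL_2(\bZ_p)$ of levels $p$ and $p^2$, so that $G_k=S_{k+2}$. The centralizer of a regular subgroup is isomorphic to it, so by Theorem~\ref{thm1} every member of $\EE(G_k)$ contains a copy of $\UU_b/\UU_k$, with $b$ fixed. The derived length of this group tends to infinity with $k$ because $\UU_b$ is not solvable.
\end{proof}

\begin{remark}
For odd $p$, the group $S_k\times C_{p^{k-1}}$ is isomorphic to $1+p\mathrm{M}_2(\bZ/p^k\bZ)$, on which $x\mapsto x-1$ is a bijective crossed homomorphism to an abelian group. So for large $k$, it is an involutive Yang-Baxter group with a direct factor which is not one.
\end{remark}

\begin{remark}
The last hypothesis of Theorem~\ref{thm2} cannot be dropped. Take $\GG=\mathrm{PGL}_2(\bZ_p)$ with $p$ odd, and let $\tau$ be an involution in its subgroup $\PSL_2(\bZ_p)$ of index two. As for symmetric groups \cite{CC}, the homomorphism $\ff:G_k\longrightarrow\langle\conj(\tau)\rangle$ whose kernel is the image of this subgroup defines a structure, by Lemma~\ref{biskew lem}. The conjugates of $\tau$ then give an unbounded number of structures as $k$ grows.
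\end{remark}

Finally, let $E$ be an elliptic curve without complex multiplication over a number field $F$. By \cite{Serre}, for all but finitely many $p$, the extension $F(E[p^k])/F(\mu_{p^k})$ has Galois group $\SL_2(\bZ/p^k\bZ)$ for every $k\geq1$. For such $p\geq13$, Theorem~\ref{thm3} shows that each of these extensions has exactly two Hopf-Galois structures.

\end{document}
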